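\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle_t}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
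\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the twisted Osborne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Osborne's character formula in the twisted form
established by Huang. The theorem of Hecht and Schmid is the case of trivial
twist. By computing one trace in two ways, we compare the character of a
Harish-Chandra module $V$ directly with the characters of its quotients
$V/\fn^kV$. This replaces coherent continuation, the Langlands classification
and the induced character formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a connected reductive $\R$-group $\mathbf G$ and an $\R$-automorphism $\tau$
of finite order $d$. Write $G=\mathbf G(\R)$ and
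$G^+=G\rtimes\langle\tau\rangle$. Let $(\pi,E)$ be an irreducible
Casselman--Wallach representation of $G$ which is $\tau$-stable, and choose an
extension of it to $G^+$. On the regular elements of the coset $G\tau$, the
character of this extension is an analytic function. Its value at $g\tau$ is
the twisted character $\Theta^\tau(\pi)(g)$.

Choose a maximal compact subgroup $K$ and a real parabolic subgroup $P=MN$, with
$K$, $P$ and $M$ stable under $\tau$. As usual, $M$ is taken to be stable under
the Cartan involution attached to $K$. Let $V\subset E$ be the space of
$K$-finite vectors, and let $\fn$ be the complexified Lie algebra of $N$. Each
$H_q(\fn,V)$ is a Harish-Chandra module of $M$ with a compatible action of
$\tau$. Its Casselman--Wallach globalization $H_q(\fn,\pi)$ therefore has a
twisted character as well.

We prove the following formula.

\begin{thm}\label{thm:main}
Let $m\in M$ be $\tau$-regular in $G$, and assume that no eigenvalue of
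$\Ad(m)\circ\tau$ on $\fn$ lies in the real interval $[1,\infty)$. Then
\begin{equation}\label{eq:osborne}
 \Theta^\tau(\pi)(m)=
 \frac{\sum_{q\geq0}(-1)^q\,\Theta^\tau(H_q(\fn,\pi))(m)}
      {\det_{\fn}(1-\Ad(m)\circ\tau)} .
\end{equation}
\end{thm}

In particular, \eqref{eq:osborne} holds on the set $M^-$ of all $m\in M$ such
that
\begin{itemize}
\item $m$ is $\tau$-regular in $G$;
\item the spectral radius of $\Ad(m)\circ\tau$ on $\fn$ is smaller than $1$.
\end{itemize}
This is the main theorem of \cite{Huang}. The accompanying assertion that $M^-$
is sufficiently large is Corollary~\ref{cor:large} below. The hypothesis in
\cite{Huang} that $\tau$ preserves a splitting is not needed.

\subsection{The $p$-adic model}

Over a $p$-adic field, Casselman \cite{Cas77} identified the character at a
contracting element $m$ with the character of the Jacquet module; see
\cite{Rog88} for the twisted case. His proof considers the Hecke operator of
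$K_0mK_0$, where $K_0$ is a small compact open subgroup with an Iwahori
factorization. Its trace is the character value. On $K_0$-fixed vectors, it is
nilpotent on the kernel of the map to the Jacquet module, and it induces the
action of $m$ on the image.

We carry out this argument over $\R$, up to exponentially small errors. Let
$a_t$ be a central one-parameter subgroup of $M$ which contracts $\fn$. The
role of the Hecke operator is played by an average $T_t$ of the operators
\[
 \pi(n\,x\,\bar n\,a_t\,n^{-1}),\qquad n\in N,\quad x\in M\tau,\quad
 \bar n\in\bar N,
\]
where $\bar N$ is opposite to $N$. The group element displayed is conjugate to
$xa_t$, so $\Tr T_t$ is an average of character values. As $t\to\infty$, the
operator $T_t$ is small on $\fn^kV$. If the weight in the variable $\bar n$ has
enough vanishing moments, then modulo $\fn^kV$ the factor $\bar n$ can be
dropped with a small error. Hence the characters of $V$ and $V/\fn^kV$ agree
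along $xa_t$ to an order which grows with $k$. After the denominator is
cleared, both sides of \eqref{eq:osborne} are exponential polynomials in $t$,
and asymptotic agreement becomes equality.

\subsection{Existing results}

For $\tau=1$, the formula was conjectured by Osborne \cite{Osb72} and proved by
Hecht and Schmid \cite[Theorem 3.6]{HS83}. Schmid and Vilonen \cite{SV98}
proved Kashiwara's fixed point formula by sheaf theory on the flag variety, and
noted that it is equivalent to the untwisted conjecture. Bergeron and Clozel
\cite[Theorem 4.5]{BC13} obtained a twisted formula for a minimal parabolic
subgroup, on part of a maximally split Cartan subgroup. The general twisted
case is due to Huang \cite{Huang}.

The proofs in \cite{HS83,BC13,Huang} share one plan. Coherent continuation
moves the infinitesimal character far from the walls. The leading term of the
character is then computed from the formula for induced characters, and the
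remaining composition factors are controlled through their Langlands data.
None of these steps occurs here. We work with $\pi$ itself, and we use no
structure theory of twisted Cartan subgroups or Weyl groups. The substantial
results that we quote are Facts~\ref{fact:CW}--\ref{fact:homology}, each of
which is already needed to state Theorem~\ref{thm:main}.

Several of our auxiliary steps are known, and are proved here because the
proofs are short. The use of the quotients $V/\fn^kV$ goes back to Casselman
\cite{Cas78}. Lemma~\ref{lem:ode} is a form of the Casselman--Osborne lemma
\cite{CO75}, and its second part is a special case of Harish-Chandra's formula
for radial components; see \cite[Theorem 2.4.1]{Bou87}.
Proposition~\ref{prop:homology} expresses the invariance of $\fn$-homology
under $\fn$-adic completion; see \cite[Section 2]{HS83} and
\cite[Section 2.1]{XY}. Lemma~\ref{lem:quotient} is a version of Casselman's
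automatic continuity theorem, and a smooth version appears in \cite{CWYZ}. We
do not need the comparison theorem of \cite{XY}. Lemma~\ref{lem:expansion}
adapts the standard method for expanding matrix coefficients \cite{CM82},
\cite[Section 4.4]{Wal88}, \cite[Section 15.2]{Wal92}. The contribution of this
article is the trace computation in Subsections~\ref{ss:operator}
and~\ref{ss:compare}, which we have not found in the literature.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and lists the quoted facts.
Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from two statements
about $V/\fn^kV$. The algebraic one, Proposition~\ref{prop:homology}, is proved
in Section~\ref{sec:homology}. The analytic one, Proposition~\ref{prop:asym},
is proved in Section~\ref{sec:asym}.

\section{Preliminaries}\label{sec:prelim}

This section collects what we use about regular elements, characters and
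exponential polynomials. We assume $P\neq G$, since otherwise there is nothing
to prove.

\subsection{Notation}

Fraktur letters denote complexified Lie algebras, and a subscript $0$ indicates
the real Lie algebra. The enveloping algebra of $\fg$ is $\cU(\fg)$, and its
center $Z(\fg)$ acts on $E$ by a character $\chi$. Put
$M^+=M\rtimes\langle\tau\rangle$, and let $A$ be the identity component of the
real points of the split center of $M$. Write $\Lambda=\bigwedge\fn$ and
\[
 D(x)=\det\nolimits_{\fn}(1-\Ad(x))
     =\sum_q(-1)^q\Tr\bigl(\Ad(x)\,|\,\Lambda^q\bigr),\qquad x\in M\tau .
\]

Take a cocharacter of the split center of $M$ whose weights on $\fn$ are
negative, and add up its $\tau$-translates. The derivative of the sum is a
$\tau$-fixed element $\eta\in\fm_0$ such that the eigenvalues of $\ad\eta$ are
negative integers on $\fn$ and positive integers on $\bar\fn$. The elements
$a_t=\exp(t\eta)\in A$ are central in $M^+$. For an $\fm$-module $Y$, we write
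$Y_\lambda$ for the generalized $\lambda$-eigenspace of $\eta$.

Let $\fn^k\subset\cU(\fn)$ be the span of the products of $k$ elements of
$\fn$. It is spanned by eigenvectors of $\ad\eta$ with eigenvalues at most
$-k$. We set
\[
 V_k=V/\fn^kV .
\]

\subsection{Regular elements}

For $x\in G\tau$, let $\nu_G(x)$ be the algebraic multiplicity of $1$ as an
eigenvalue of $\Ad(x)$ on $\fg$. The element $x$ is \emph{regular} if
$\nu_G(x)$ is as small as possible. A standard equivalent condition is that $x$
be semisimple with centralizer of minimal dimension. The regular set is open,
dense and invariant under conjugation by $G$. We say that $g\in G$ is
$\tau$-regular if $g\tau$ is regular. The same definitions apply to $M$.

\begin{lem}\label{lem:regular}
If $x\in M\tau$ and $D(x)\neq0$, then $x$ is regular in $G\tau$ if and only if
it is regular in $M\tau$.
\end{lem}

\begin{proof}
The set $O=\{x\in M\tau: D(x)\neq0\}$ is open and contains $\tau a_1$. The
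Killing form makes $\bar\fn$ dual to $\fn$, so $1-\Ad(x)$ is invertible on
$\fg/\fm$ for $x\in O$. Thus $\nu_G=\nu_M$ on $O$, and the conjugation map
$G\times O\to G\tau$ is a submersion. Both regular sets are dense, so both
$\nu_G$ and $\nu_M$ attain their minimum on $O$. The two minima are therefore
equal.
\end{proof}

\begin{cor}\label{cor:large}
If $m$ is $\tau$-regular in $M$, then $mA_m^-\subset M^-$ for a non-empty open
subset $A_m^-$ of $A$.
\end{cor}

\begin{proof}
Let $A_m^-$ consist of those $a$ for which $\Ad(ma\tau)$ has spectral radius
smaller than $1$ on $\fn$. This set is open and contains $a_t$ for large $t$.
Since $A$ acts trivially on $\fm$, we have $\nu_M(ma\tau)=\nu_M(m\tau)$. Now
apply Lemma~\ref{lem:regular}.
\end{proof}

Let $\Omega\subset M\tau$ be the open set of elements $m\tau$ with $m$ as in
Theorem~\ref{thm:main}. Replacing $x$ by $xa_t$, with $t\geq0$, leaves
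$\nu_M(x)$ unchanged and multiplies each eigenvalue on $\fn$ by a number in
$(0,1]$. By Lemma~\ref{lem:regular}, $\Omega$ consists of regular elements of
$M\tau$, and
\begin{equation}\label{eq:ray}
 \Omega a_t\subset\Omega\qquad(t\geq0).
\end{equation}

\subsection{Globalizations and characters}

A Harish-Chandra module of $G^+$ is a $(\fg,K\rtimes\langle\tau\rangle)$-module
which is admissible and finitely generated. A \emph{Hilbert globalization} of
it is a continuous representation of $G^+$ on a Hilbert space having this
module as its space of $K$-finite vectors. The first two facts below apply to
$M$ as well as to $G$.

\begin{fact}[{\cite{Cas89}, \cite[Chapter 11]{Wal92}, \cite{BK14}}]
\label{fact:CW}
Taking $K$-finite vectors is an equivalence from the Casselman--Wallach
representations of $G$ to the Harish-Chandra modules of $G$. We denote its
inverse by $Y\mapsto Y^\infty$. Every $Y$ has a Hilbert globalization, and the
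space of smooth vectors in any such globalization is $Y^\infty$.
\end{fact}

If $Y$ is a module of $G^+$, then $\tau$ acts on $Y^\infty$ by functoriality.
Replacing a Hilbert norm $|v|$ by $(\sum_{i=1}^d|\tau^iv|^2)^{1/2}$ then gives
a Hilbert globalization for $G^+$.

\begin{fact}[{\cite[Section 8.1]{Wal88}, \cite[Theorem 2.1.1]{Bou87}}]
\label{fact:character}
Let $\sigma$ be a Hilbert globalization of a Harish-Chandra module $Y$ of
$G^+$. Then $F\mapsto\sigma(F)$ is a continuous map from $\Cc(G\tau)$ to the
Banach space of trace class operators. The distribution
$F\mapsto\Tr\sigma(F)$ depends only on $Y$ and is invariant under conjugation
by $G$. On the regular set it is given by an analytic function $\Theta_Y$. The
map $Y\mapsto\Theta_Y$ is additive in exact sequences, and tensoring $Y$ with a
finite-dimensional representation multiplies $\Theta_Y$ by the character of
that representation.
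\end{fact}

\begin{fact}[{\cite[Proposition 2.24]{HS83}}]\label{fact:homology}
Each $H_q(\fn,V)$ is a Harish-Chandra module of $M$, and hence of $M^+$.
\end{fact}

Since $\fn^jV/\fn^{j+1}V$ is a quotient of $\fn^{\otimes j}\otimes V/\fn V$,
every $V_k$ is a Harish-Chandra module of $M^+$. Any such module $Y$ is a
finite direct sum of the submodules $Y_\lambda$, and $Y_\lambda$ has a finite
filtration on whose quotients $\eta$ acts by $\lambda$. Therefore
\begin{equation}\label{eq:eigen}
 \Theta_Y(xa_t)=\sum_\lambda e^{\lambda t}\,\Theta_{Y_\lambda}(x)
 \qquad(x\in\Omega).
\end{equation}

\subsection{Exponential polynomials}

We consider continuous functions from a half-line $[t_0,\infty)$ to a Banach
space. An \emph{exponential polynomial} is a finite sum of terms
$t^je^{\lambda t}b$, and the numbers $\lambda$ which occur are its
\emph{exponents}. Given $R>0$, a function is \emph{$R$-negligible} if it is
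$O(t^je^{-Rt})$ for some $j$ as $t\to\infty$. We write $y_1\sim_Ry_2$ if
$y_1-y_2$ is $R$-negligible.

\begin{lem}\label{lem:exp}
\begin{enumerate}
\item An exponential polynomial is $R$-negligible if and only if all its
exponents have real part at most $-R$.
\item If $y$ is smooth and $Q(d/dt)y$ is $R$-negligible for a non-zero
polynomial $Q$, then $y\sim_R y_0$ for some exponential polynomial $y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Laplace transform of an exponential polynomial has a pole at each
exponent, whereas that of an $R$-negligible function is holomorphic for
$\Re z>-R$. The converse is clear.

(2) By factoring $Q$, it is enough to treat the equation $y'-\lambda y=e+r$,
where $e$ is an exponential polynomial and $r$ is $R$-negligible. The equation
with right side $e$ has an exponential polynomial solution. The equation with
right side $r$ has the $R$-negligible solution
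\[
 -\int_t^\infty e^{\lambda(t-u)}r(u)\,du\quad\text{if }\Re\lambda>-R,
 \qquad
 \int_{t_0}^te^{\lambda(t-u)}r(u)\,du\quad\text{otherwise}.
\]
The function $y$ differs from the sum of these two solutions by a term
$e^{\lambda t}b$.
\end{proof}

Suppose that $y\sim_Ry_0$ for an exponential polynomial $y_0$. Keeping only the
terms of $y_0$ with $\Re\lambda>-R$ gives the \emph{principal part} $[y]$ of
$y$. By (1), it depends only on $y$ and $R$, and it vanishes exactly when $y$
is $R$-negligible. Taking principal parts commutes with bounded linear maps.

\section{Reduction}\label{sec:reduction}

In this section we show that $D\Theta_V$ is an exponential polynomial along
each ray $xa_t$. It follows that Theorem~\ref{thm:main} need only be checked
asymptotically.

\subsection{A differential equation}

\begin{lem}\label{lem:ode}
There is a non-zero polynomial $p$ with the following properties.
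\begin{enumerate}
\item The element $p(\eta)$ acts on $E$ as some element of $\fn\,\cU(\fg)$
does.
\item For $x\in\Omega$, the function $t\mapsto(D\Theta_V)(xa_t)$ on
$[0,\infty)$ is annihilated by $p(d/dt)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma:Z(\fg)\to Z(\fm)$ be the unshifted Harish-Chandra homomorphism, so
that $z-\gamma(z)\in\fn\,\cU(\fg)$. Since $Z(\fm)$ is a finite module over the
image of $\gamma$, there is a relation $\sum_{i=0}^r\gamma(z_i)\eta^i=0$ with
$z_i\in Z(\fg)$ and $z_r=1$. Hence
\begin{equation}\label{eq:relation}
 \sum_iz_i\eta^i\in\fn\,\cU(\fg).
\end{equation}
This gives (1) with $p(T)=\sum_i\chi(z_i)T^i$.

For (2), consider the standard complex $\Lambda\otimes\cU(\fg)$ which computes
the $\fn$-homology of $\cU(\fg)$ under left multiplication. By the
Poincar\'e--Birkhoff--Witt theorem, it is a resolution of
$\cU(\fg)/\fn\,\cU(\fg)$ by free right $\cU(\fg)$-modules. Its
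$\cU(\fg)$-linear endomorphisms form the graded algebra
$\mathcal A=\End(\Lambda)\otimes\cU(\fg)$. This algebra contains the
differential $\partial$ and the chain map
$\hat\eta=\ad\eta\otimes1+1\otimes\eta$. By \eqref{eq:relation}, the chain map
$\sum_iz_i\hat\eta^i$ is zero on $H_0$. It is therefore null-homotopic:
\begin{equation}\label{eq:homotopy}
 \sum_iz_i\hat\eta^i=\partial h+h\partial
 \qquad\text{for some }h\in\mathcal A\text{ of degree }1.
\end{equation}

Fix $x\in\Omega$. Let $u\in\cU(\fg)$ act as a left-invariant differential
operator, and put $\ell(u)=(u\Theta_V)(x)$. Then $\ell(zu)=\chi(z)\ell(u)$ for
$z\in Z(\fg)$. For $g\in G$ near $1$ and $X\in\fg_0$ near $0$, invariance gives
$\Theta_V(xg\exp X)=\Theta_V(x\exp(\Ad(x)^{-1}X)g)$. Differentiating and
iterating, we get
\[
 \ell(uu')=\ell\bigl((\Ad(x)^{-1}u')\,u\bigr)\qquad(u,u'\in\cU(\fg)).
\]
Let $\str$ be the supertrace on $\End(\Lambda)$, and define a linear form on
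$\mathcal A$ by
\[
 \Str(\alpha\otimes u)=\str(\Ad(x)\alpha)\,\ell(u).
\]
For odd $b,b'\in\mathcal A$ we obtain $\Str(bb')=-\Str((x^{-1}b'x)\,b)$, where
$x$ acts by conjugation on both tensor factors. Since
$x^{-1}\partial x=\partial$, the form $\Str$ vanishes on the right side of
\eqref{eq:homotopy}. On the other hand, $D(xa_t)=\str\Ad(xa_t)$, so the Leibniz
rule gives
\[
 \Str(z_i\hat\eta^i)=\chi(z_i)\,\frac{d^i}{dt^i}\Big|_{t=0}(D\Theta_V)(xa_t).
\]
This proves (2) at $t=0$. By \eqref{eq:ray}, we may replace $x$ by $xa_t$ for
any $t\geq0$.
\end{proof}

\subsection{Proof of the main theorem}

For a continuous function $\Phi$ on $\Omega$ and $f\in\Cc(\Omega)$, put
\[
 \pair{\Phi}{f}=\int_\Omega f(x)\,\Phi(xa_t)\,dx\qquad(t\geq0).
\]
The next two propositions say that $V_k$ approximates $V$, both in homology and
in character.

\begin{prop}\label{prop:homology}
Let $R>0$. If $k$ is large enough, then
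$H_q(\fn,V)_\lambda\to H_q(\fn,V_k)_\lambda$ is an isomorphism for all $q$ and
all $\lambda$ with $\Re\lambda>-R$.
\end{prop}

\begin{prop}\label{prop:asym}
Let $R>0$. If $k$ is large enough, then
$\pair{\Theta_V}{f}\sim_R\pair{\Theta_{V_k}}{f}$ for all $f\in\Cc(\Omega)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that the continuous function
\[
 \Xi=D\Theta_V-\sum_q(-1)^q\Theta_{H_q(\fn,V)}
\]
vanishes on $\Omega$. Let $f\in\Cc(\Omega)$. By Lemma~\ref{lem:ode}(2) and
\eqref{eq:eigen}, $\pair{\Xi}{f}$ is an exponential polynomial on $[0,\infty)$.

Given $R>0$, choose $k$ as in both propositions. We have a finite expansion
$D(xa_t)=\sum_{j\geq0}e^{-jt}D_j(x)$ with smooth functions $D_j$. Applying
Proposition~\ref{prop:asym} to each $D_jf$ gives
\[
 \pair{D\Theta_V}{f}\sim_R\pair{D\Theta_{V_k}}{f}.
\]
The standard complex $\Lambda\otimes V_k$ consists of Harish-Chandra modules of
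$M^+$, so the additivity of characters gives
\[
 D\Theta_{V_k}=\sum_q(-1)^q\Theta_{\Lambda^q\otimes V_k}
              =\sum_q(-1)^q\Theta_{H_q(\fn,V_k)} .
\]
Finally, Proposition~\ref{prop:homology} and \eqref{eq:eigen} give
$\pair{\Theta_{H_q(\fn,V_k)}}{f}\sim_R\pair{\Theta_{H_q(\fn,V)}}{f}$.

Thus $\pair{\Xi}{f}$ is $R$-negligible for every $R$, and by
Lemma~\ref{lem:exp}(1) it is identically zero. At $t=0$ this says that
$\int f\,\Xi=0$. Since $f$ is arbitrary, $\Xi=0$.
\end{proof}

\section{Homology of the quotients}\label{sec:homology}

This section proves Proposition~\ref{prop:homology}. The tool is the
Artin--Rees property of $\fn$ in $\cU(\fp)$ \cite[Theorem 2.1]{SW82}, whose
proof we include.

\begin{lem}\label{lem:AR}
Let $Y$ be a finitely generated $\cU(\fp)$-module.
\begin{enumerate}
\item If $Z\subset Y$ is a submodule, then $Z\cap\fn^jY\subset\fn Z$ for large
$j$.
\item The map $H_*(\fn,\fn^jY)\to H_*(\fn,Y)$ is zero for large $j$.
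\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z$ be an indeterminate. Since $\fn$ is a nilpotent ideal of $\fp$, the
graded Lie subalgebra $\mathfrak r\subset\fp[z]$ generated by $\fp$ and $z\fn$
is finite-dimensional. Hence $\cU(\mathfrak r)$ is Noetherian. The graded
$\cU(\mathfrak r)$-module $\bigoplus_jz^j\fn^jY$ is finitely generated, and so
is its submodule $\bigoplus_jz^j(Z\cap\fn^jY)$. The assertion holds as soon as
$j$ exceeds the degrees of a finite set of homogeneous generators of this
submodule.

(2) Give the standard complex $C=\Lambda\otimes Y$ the diagonal action of
$\fp$. It is a finitely generated $\cU(\fp)$-module, and its cycles form a
submodule $Z$. As $\fn$ acts trivially on homology, $\fn Z\subset\partial C$.
So by (1), every cycle in $\fn^jC$ is a boundary when $j$ is large. Choose $r$
with $\fn^{r+1}\Lambda=0$. Repeated use of the identity
$w\otimes Xy=X(w\otimes y)-Xw\otimes y$ gives
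\[
 \Lambda\otimes\fn^{j+r}Y\subset\sum_{i=0}^r\fn^{j+r-i}(\fn^i\Lambda\otimes Y)
 \subset\fn^jC ,
\]
and (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homology}]
Consider the long exact sequence
\[
 \cdots\to H_{q+1}(\fn,V_k)\to H_q(\fn,\fn^kV)\to H_q(\fn,V)\to
 H_q(\fn,V_k)\to\cdots .
\]
The homology groups of $V$ and $V_k$ are Harish-Chandra modules. Hence every
term is annihilated by a non-zero polynomial in $\eta$, and passing to
generalized eigenspaces preserves exactness. It therefore suffices to show that
$H_q(\fn,\fn^kV)_\lambda=0$ for large $k$ and $\Re\lambda>-R$.

Let $c$ be an upper bound for the real parts of the eigenvalues of $\eta$ on
$V/\fn V$, and take $k\geq c+R$. For $j\geq k$, the eigenvalues of $\eta$ on
$\Lambda\otimes(\fn^jV/\fn^{j+1}V)$ have real part at most $c-j\leq-R$. Thus
all the maps
\[
 H_q(\fn,\fn^{j+1}V)_\lambda\to H_q(\fn,\fn^jV)_\lambda\qquad(j\geq k)
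\]
are bijective. Since $\fg=\fp+\mathfrak k$, the module $V$ is finitely
generated over $\cU(\fp)$, and so is its submodule $\fn^kV$.
Lemma~\ref{lem:AR}(2), with $Y=\fn^kV$, shows that a composite of sufficiently
many of these bijections is zero. Hence $H_q(\fn,\fn^kV)_\lambda=0$.
\end{proof}

\section{Asymptotics of the character}\label{sec:asym}

It remains to prove Proposition~\ref{prop:asym}. Fix $R>0$ and a Hilbert
globalization $\cH$ of $V$. Choose $\kappa\geq0$ such that the norm of
$\pi(a_t)$ on $\cH$ is $O(e^{\kappa t})$ as $t\to\infty$. We shall prove the
proposition for every integer
\[
 k\geq R+\kappa .
\]
From now on $k$ is fixed, and \emph{negligible} means $R$-negligible.

\subsection{Sobolev completions}

Let $\cH^s$ be the completion of $E$ for the norm
$\|v\|_s^2=\sum_u\|uv\|_{\cH}^2$, where $u$ runs over a basis of the elements
of degree at most $s$ in $\cU(\fg)$. Each $\cH^s$ is again a Hilbert
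globalization of $V$, and these norms define the topology of $E$.

For $F\in\Cc(G\tau)$ and $u\in\cU(\fg)$, we have $u\,\pi(F)=\pi(u*F)$ and
$\pi(F)u=\pi(F*u)$ on $E$, where $u*F$ and $F*u$ are derivatives of $F$. By the
first identity and Fact~\ref{fact:character}, $F\mapsto\pi(F)$ is a continuous
map into the trace class operators from $\cH$ to $\cH^s$. Write
$\|\cdot\|_{\mathrm{tr}}$ for the trace norm of such operators.

Let $X\in\fn^k$ satisfy $[\eta,X]=-lX$, so that $l\geq k$. On $E$ we have
$\pi(F)\pi(a_t)X=e^{-lt}\pi(F*X)\pi(a_t)$. By the choice of $k$, it follows for
every $s$ that
\begin{equation}\label{eq:small}
 \|\pi(F)\pi(a_t)X\|_{\mathrm{tr}}=O(e^{-Rt}),\qquad
 \|e^{-kt}\pi(F)\pi(a_t)\|_{\mathrm{tr}}=O(e^{-Rt}).
\end{equation}
Both estimates are uniform for $F$ in a bounded subset of $\Cc(G\tau)$.

Next, there is a non-zero polynomial $p_k$ such that
\begin{equation}\label{eq:pk}
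 p_k(\eta)=\sum_iX_iu_i\ \text{ on }E,\qquad
 X_i\in\fn^k,\quad[\eta,X_i]=-l_iX_i,\quad u_i\in\cU(\fg).
\end{equation}
Indeed, $p_1=p$ works by Lemma~\ref{lem:ode}(1). Since
$p(\eta+l_i)X_i=X_i\,p(\eta)$, we can then take
$p_{k+1}(T)=p_k(T)\prod_ip(T+l_i)$.

Let $W$ be the closure of $\fn^kE$ in $\cH^s$. It is stable under $M^+N$, and
it is also the closure of $\fn^kV$. Put $\cJ=\cH^s/W$, let $\pr:\cH^s\to\cJ$ be
the projection, and let $\sigma$ be the representation of $M^+N$ on $\cJ$.

\begin{lem}\label{lem:quotient}
If $s$ is large enough, then $\cJ$ is a Hilbert globalization of the
$M^+$-module $V_k$.
\end{lem}

\begin{proof}
The action map $\fn\otimes V_k\to V_k$ is a morphism of Harish-Chandra modules
of $M$. By Fact~\ref{fact:CW}, it extends to a continuous action of $\fn$ on
$V_k^\infty$. This action is nilpotent, so it exponentiates, and $V_k^\infty$
becomes a smooth representation of $P$ of moderate growth. Let $I$ be the space
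of smooth functions $\varphi:G\to V_k^\infty$ with $\varphi(bg)=b\varphi(g)$
for $b\in P$. It is a Casselman--Wallach representation of $G$, being of
moderate growth and a finite extension of representations parabolically induced
from $M$. By Frobenius reciprocity, the quotient map $V\to V_k$ is the
composite of a $(\fg,K)$-map $V\to I$ with evaluation at $1$. By
Fact~\ref{fact:CW} again, it extends to a continuous map $E\to V_k^\infty$.

The space $V_k^\infty$ has a continuous norm, and the pullback of this norm to
$E$ is bounded by a multiple of $\|\cdot\|_s$ for all large $s$. For such $s$
we get $V\cap W=\fn^kV$. Thus $V_k$ embeds in $\cJ$ with dense image. Each
$(K\cap M)$-isotypic subspace of $V_k$ is finite-dimensional and dense in the
corresponding subspace of $\cJ$, so the two are equal.
\end{proof}

We now fix $s$ as in this lemma, and at least as large as the degrees of the
elements $u_i$ in \eqref{eq:pk}. Let $\mathcal L$ be the Banach space of trace
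class operators on $\cH^s$.

\begin{lem}\label{lem:expansion}
\begin{enumerate}
\item For $F\in\Cc(G\tau)$, the $\mathcal L$-valued function $\pi(F)\pi(a_t)$
has a principal part.
\item The function $\sigma(a_t)$ is an exponential polynomial whose
coefficients are bounded operators on $\cJ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function is smooth, because it is the image of the smooth curve
$t\mapsto F(\,\cdot\,a_t^{-1})$ in $\Cc(G\tau)$. By \eqref{eq:pk}, we have
\[
 p_k(d/dt)\,\pi(F)\pi(a_t)=\sum_i\bigl(\pi(F)\pi(a_t)X_i\bigr)u_i
\]
on $E$, and hence on $\cH^s$. Each $u_i:\cH^s\to\cH$ is bounded, so the right
side is negligible in $\mathcal L$ by \eqref{eq:small}. Apply
Lemma~\ref{lem:exp}(2).

(2) The solutions of $p_k(d/dt)y=0$ obey an interpolation formula
$y(t)=\sum_jy_j(t)y(t_j)$, with fixed points $t_j$ and fixed scalar exponential
polynomials $y_j$. By \eqref{eq:pk}, $\sigma(a_t)\pr v$ is a solution for each
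$v\in E$. By density, $\sigma(a_t)=\sum_jy_j(t)\sigma(a_{t_j})$.
\end{proof}

\subsection{The test operator}\label{ss:operator}

Let $f\in\Cc(\Omega)$, and choose $\psi\in\Cc(N)$ with integral $1$. Choose an
integer $L\geq1$ such that $e^{-Lt}\|\sigma(a_t)\|$ is negligible. Then choose
$\phi\in\Cc(\bar N)$ such that
\begin{equation}\label{eq:moments}
 \int_{\bar N}\phi(\bar n)\,Q(\log\bar n)\,d\bar n=Q(0)
 \qquad\text{for all polynomials $Q$ on $\bar\fn_0$ of degree}<L .
\end{equation}
Such a function exists because monomials are linearly independent as
distributions. In particular, $\phi$ has integral $1$. Define an operator on
$\cH^s$ by
\begin{equation}\label{eq:T}
 T_t=\int_{N\times\Omega\times\bar N}\psi(n)f(x)\phi(\bar n)\,
 \pi(n\,x\,\bar n\,a_t\,n^{-1})\,dn\,dx\,d\bar n .
\end{equation}

\begin{lem}\label{lem:T}
For large $t$ the operator $T_t$ lies in $\mathcal L$, and the following hold.
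\begin{enumerate}
\item $\Tr T_t=\pair{\Theta_V}{f}$.
\item The $\mathcal L$-valued function $T_t$ has a principal part $B_t$.
\item The operators $B_t$ vanish on $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eps=e^{-t}$ and $n_\eps=a_tna_t^{-1}$. Then $\log n_\eps$ is a polynomial
in $\eps$ without constant term, so $n_\eps$ makes sense for every $\eps\in\R$,
and $n_0=1$. We have
\[
 n\,x\,\bar n\,a_t\,n^{-1}=\Psi_\eps(n,x,\bar n)\,a_t,\qquad\text{where}\quad
 \Psi_\eps(n,x,\bar n)=n\,x\,\bar n\,n_\eps^{-1}.
\]
The map $\Psi_0$ is an open embedding of $N\times M\tau\times\bar N$ into
$G\tau$. Let $\Sigma=\supp\psi\times\supp f\times\supp\phi$. By the inverse
function theorem, $(\eps,y)\mapsto(\eps,\Psi_\eps(y))$ is an open embedding on
a neighborhood of the compact set $\{0\}\times\Sigma$. So for small $|\eps|$,
the push-forward of $\psi f\phi\,dn\,dx\,d\bar n$ under $\Psi_\eps$ has the
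form $F_\eps(g)\,dg$. Here $F_\eps(g)$ is smooth in $(\eps,g)$, and the
supports of the $F_\eps$ lie in one compact set. For large $t$ we obtain
\begin{equation}\label{eq:TF}
 T_t=\pi(F_\eps)\,\pi(a_t)\in\mathcal L .
\end{equation}

(1) Let $y\in\Omega$ and $\bar n'\in\bar N$. The conjugates
$a_r^{-1}y\bar n'a_r$ tend to $y$ as $r\to\infty$. The regular set is open and
invariant, and $\Theta_V$ is continuous and invariant on it. Hence $y\bar n'$
is regular and $\Theta_V(y\bar n')=\Theta_V(y)$. Now
$x\bar na_t\in xa_t\bar N$, and $xa_t\in\Omega$ by \eqref{eq:ray}. So every
group element occurring in \eqref{eq:T} is regular, and
\[
 \Theta_V(n\,x\,\bar n\,a_t\,n^{-1})=\Theta_V(xa_t).
\]
By \eqref{eq:TF} and Fact~\ref{fact:character}, $\Tr T_t$ is the integral of
this value against $\psi f\phi$, which is $\pair{\Theta_V}{f}$.

(2) By Taylor's formula,
$F_\eps=\sum_{j<k}\eps^jF^{(j)}+\eps^k\widetilde F_\eps$, where
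$F^{(j)}\in\Cc(G\tau)$ and the functions $\widetilde F_\eps$ stay in a bounded
subset of $\Cc(G\tau)$. The second estimate in \eqref{eq:small} gives
\[
 T_t\sim_R\sum_{j<k}e^{-jt}\,\pi(F^{(j)})\,\pi(a_t)\quad\text{in }\mathcal L .
\]
Each term has a principal part by Lemma~\ref{lem:expansion}(1).

(3) Let $v\in\fn^kE$. By \eqref{eq:TF} and the first estimate in
\eqref{eq:small}, $T_tv$ is negligible in $\cH^s$. Hence $B_tv=[T_tv]=0$. Since
$B_t$ is bounded, it vanishes on the closure $W$ of $\fn^kE$.
\end{proof}

\subsection{Comparison of principal parts}\label{ss:compare}

Omitting $\bar n$ from \eqref{eq:T} and passing to $\cJ$, we get the operator
\[
 S_t=\int_N\psi(n)\,\sigma(n)\,\sigma(f)\,\sigma(a_t)\,\sigma(n)^{-1}\,dn .
\]
By Lemma~\ref{lem:quotient} and Fact~\ref{fact:character}, $\sigma(f)$ is of
trace class. Lemma~\ref{lem:expansion}(2) then shows that $S_t$ is an
exponential polynomial with trace class coefficients. Moreover,
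\begin{equation}\label{eq:trS}
 \Tr S_t=\Tr\bigl(\sigma(f)\sigma(a_t)\bigr)=\pair{\Theta_{V_k}}{f}.
\end{equation}

\begin{lem}\label{lem:compare}
For each $v\in E$, we have $\pr T_tv\sim_RS_t\pr v$ in $\cJ$.
\end{lem}

\begin{proof}
Write $\bar n\,a_t=a_t\exp Y$, where $Y=\Ad(a_t)^{-1}\log\bar n$. Since $\pr$
commutes with the action of $M^+N$,
\[
 \pr T_tv-S_t\pr v=\int_N\psi(n)\,\sigma(n)\,\sigma(f)\,\sigma(a_t)\,
 \pr w_t(n)\,dn,
\]
where
\[
 w_t(n)=\int_{\bar N}\phi(\bar n)\,\bigl(\pi(\exp Y)-1\bigr)\,
 \pi(n^{-1})v\,d\bar n .
\]
As $v$ is a smooth vector, $(\pi(\exp Y)-1)\pi(n^{-1})v$ is a smooth
$\cH^s$-valued function of $(Y,n)\in\bar\fn_0\times N$. Its Taylor polynomial
in $Y$ of degree $L-1$ at the origin has no constant term. Since $Y$ is linear
in $\log\bar n$, this polynomial contributes nothing to $w_t(n)$, by
\eqref{eq:moments}. The remainder is $O(|Y|^L)$, and $|Y|=O(e^{-t})$ on the
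support of $\phi$. Thus $\|w_t(n)\|_s=O(e^{-Lt})$, uniformly for
$n\in\supp\psi$. The lemma follows from the choice of $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
Taking principal parts in Lemma~\ref{lem:compare}, we find
$\pr B_tv=[S_t]\pr v$ for all $v\in E$. Both sides are continuous in
$v\in\cH^s$, so $[S_t]$ is the operator induced by $B_t$ on $\cJ=\cH^s/W$. The
operator $B_t$ is of trace class and vanishes on $W$. Computing its trace in an
orthonormal basis adapted to $\cH^s=W\oplus W^\perp$ gives
$\Tr B_t=\Tr[S_t]$. With Lemma~\ref{lem:T} and \eqref{eq:trS}, we conclude that
\[
 \pair{\Theta_V}{f}=\Tr T_t\sim_R\Tr B_t=\Tr[S_t]\sim_R\Tr S_t
 =\pair{\Theta_{V_k}}{f}.\qedhere
\]
\end{proof}

\end{document}
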